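\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{L_{\rm r}}
\newcommand{\tobs}{t_{\rm obs}}
\newcommand{\Vopt}{V_{\rm opt}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Exact threshold for the macroscopic gap, and optimal control forces,
for diffusing hard particles in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ Brownian hard particles on a ring, in ensembles of trajectories that are biased to low dynamical activity. When the bias $s$ is large enough, one interparticle gap occupies a finite fraction of the system. An approximate interfacial theory predicted that this requires $s$ of order $1/N$. We prove that the gap opens when $s$ is of order $(\log N)^2/N^2$. If the diffusively rescaled bias is $\lambda=(\theta\log N)^2$, the largest gap spans $N^{\theta+o(1)}$ mean spacings for $\theta\le1$, and a fraction $1-1/\theta$ of the free volume for $\theta>1$. We locate the threshold to within its critical window, and we obtain the limiting distribution of the gap inside this window and beyond it. For $1\le\lambda\le N^{o(1)}$, which includes the symmetry-broken phase, we also determine the optimal control force on every particle, with an error that vanishes as a power of $N$.
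\end{abstract}

\section{Introduction}

A stochastic system that sustains an atypical value of a time-averaged quantity often does so by adopting a structure that is never seen at equilibrium. Such events are described by biased ensembles of trajectories, which can be reproduced by adding optimal control forces to the dynamics~\cite{Touchette,JackSollich,Chetrite}. For diffusive systems, macroscopic fluctuation theory (MFT) predicts the response to a weak bias~\cite{MFT}, including transitions into inhomogeneous states~\cite{BD,LGW}.

One example is the Brownian hard particle model (BHPM) in one dimension. Jack, Thompson and Sollich found that a bias $s>0$ towards low activity makes its particles aggregate, leaving a large empty region~\cite{JTS,TJ}. Dolezal and Jack~\cite{DJ} divided this process into two stages. For $s$ of order $N^{-2}$ there is a transition to a smoothly modulated density, which they analysed by MFT. At larger bias a single interparticle gap becomes macroscopic. They described this second stage by an approximate interfacial model, according to which the gap opens at a positive value of $h\propto sN$. They noted that the model did not agree quantitatively with their simulations. They also left open the control forces in the modulated state.

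Subsequent studies have treated biases on tagged particles~\cite{DJ2}, the mechanics of symmetry-broken states~\cite{DJ3}, the order of the transition within MFT~\cite{ACJ}, and numerical optimisation of control forces~\cite{Das,Yan}. For exclusion processes, Lecomte, Garrahan and van Wijland~\cite{LGW} had already solved the MFT equations deep in the inactive phase, and the joint hydrodynamic and long-time limit has since been justified rigorously~\cite{BGL}. We know of no result that determines when the gap opens. Hydrodynamic results do not settle this question, because one stray particle can halve the largest gap without affecting the macroscopic density.

We improve on~\cite{DJ} in two respects. First, we determine the size of the largest gap. It becomes macroscopic at $s$ of order $(\log N)^2/N^2$, which is smaller than the interfacial prediction by a factor of order $N/(\log N)^2$. We find the threshold, its critical window and the limiting distributions in closed form. Second, we show that the optimal control force on every particle follows from a one-body eigenproblem. This holds in the homogeneous phase, in the modulated phase and through the opening of the gap. All of these results are proved from the microscopic model, without assuming MFT.

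Sections~\ref{sec:model} and~\ref{sec:bias} define the model and its biased ensembles, and establish two exact properties. The results are stated in Sec.~\ref{sec:results}. In Sec.~\ref{sec:mft} we derive MFT with single-particle accuracy and obtain the control forces, and in Sec.~\ref{sec:gap} we apply this to the largest gap. Sec.~\ref{sec:conc} concludes. Three calculations are placed in appendices.

\section{Model}\label{sec:model}

\subsection{Dynamics and rescaled representation}

The BHPM consists of $N$ rods of length $l_0$ on a ring of length $L$. They diffuse with diffusion constant $D_0$ and reflect on contact. This is the hard-core limit of the Langevin dynamics of~\cite{DJ}. Deleting the space occupied by the rods gives point particles on a ring of length $\LL=L-Nl_0$, with the same gaps $y_1,\dots,y_N$. Up to relabelling, these points move as independent Brownian motions~\cite{JTS,DJ}. Our observables do not depend on the labels, so we work with the independent particles, $X=(x_1,\dots,x_N)$.

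\subsection{Dynamical activity}

The activity is that of~\cite{DJ}, measured on a fixed length scale $a$:
\begin{equation}
K=\int_0^{\tobs}R(X_t)\dd t,\qquad R(X)=\frac1a\sum_i\min(a,y_i).
\end{equation}
We take $N\to\infty$ at fixed density $\overline\rho=N/\LL$, and define
\begin{equation}
\Phi=\overline\rho a,\qquad \lambda=s\LL^2/D_0,\qquad \Lambda=\sqrt\lambda .
\end{equation}
The constant $\Phi>0$ is arbitrary. The bias $s\ge0$ may depend on $N$. Unless stated otherwise, lengths are measured in units of $\LL$ and times in units of $\LL^2/D_0$. The ring is then $\T=\mathbb R/\mathbb Z$, with distance $d(\cdot,\cdot)$, and $a=\Phi/N$. The largest gap $Y=\max_iy_i$ is a fraction of the free volume.

Let $I_x=[x-a/2,x+a/2]$ and $\UU(X)=\bigcup_iI_{x_i}$. For any number of particles, the activity measures the length of this covered set:
\begin{equation}\label{eq:cover}
R(X)=|\UU(X)|/a .
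\end{equation}
Adding a particle at $x$ to a configuration $X'$ increases $R$ by
\begin{equation}\label{eq:W}
W(x;X')=\frac{|I_x\setminus\UU(X')|}{a}\in[0,1],
\qquad\text{where}\quad \int_\T[1-W(x;X')]\dd x=|\UU(X')| .
\end{equation}
Adding or removing one particle of $X'$ changes $W$ by at most $a$ in $L^1(\T)$.

\section{Biased ensembles of trajectories}\label{sec:bias}

\subsection{Dynamical free energy and optimal control}

The biased ensemble weights each trajectory by $\ee^{-sK}$, and its dynamical free energy is $\psi(s)=\lim_{\tobs\to\infty}\tobs^{-1}\log\langle\ee^{-sK}\rangle_0$. For $n\le N$, with $a$ and $\lambda$ held fixed, let $E_n$ be the lowest eigenvalue of
\begin{equation}
H_n=-\sum_{i=1}^n\partial_i^2+\lambda R\quad\text{on }L^2(\T^n),
\end{equation}
and put $E_0=0$. The normalised positive ground state $\Psi$ of $H_N$ is unique, symmetric and translation invariant. It is $C^2$ because $R$ is Lipschitz.

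We use the following standard consequences of the Feynman--Kac formula~\cite{JackSollich,Chetrite}. In the original units, $\psi(s)=-D_0E_N/\LL^2$. As $\tobs\to\infty$, the biased trajectories, viewed far from their endpoints, converge to the stationary reversible diffusion
\begin{equation}\label{eq:doob}
\mathrm dx_i=-\partial_i\Vopt\dd t+\sqrt2\dd B_i,\qquad \Vopt=-2\log\Psi .
\end{equation}
Its invariant density is $\Psi^2$, which corresponds to $P_{\rm ave}$ in~\cite{DJ}. Probabilities and averages $\langle\cdot\rangle$ refer to this process, unless another is specified. Thus $\tobs\to\infty$ is taken before $N\to\infty$.

\subsection{Representation by independent particles}

By (\ref{eq:cover}), the bias is a space-time version of the Widom--Rowlinson interaction~\cite{WR}, which can be generated by Poisson traps. The particles are then replicas of a Brownian polymer among Poissonian disasters~\cite{FJ}, as in the correspondence between polymers and attractive bosons~\cite{Kardar}.

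\begin{lemma}\label{lem:mix}
The sequence $E_n$ is concave in $n$. Moreover, there is a random probability measure $\varrho$ on $\T$ such that $X$ can be sampled from $\Psi^2$ by drawing $\varrho$, and then drawing $x_1,\dots,x_N$ independently from $\varrho$.
\end{lemma}

\begin{proof}
Place Poisson traps of intensity $\lambda/a$ in $[-\tau,\tau]\times\T$. A path survives if no trap $(t,y)$ has $y\in I_{x(t)}$. By (\ref{eq:cover}), $n$ given paths all survive with probability $\exp(-\lambda\int R\dd t)$. Let $\mathsf z$ be the survival probability of one stationary Brownian motion, given the traps. The $n$-particle partition function is then $Z_n=\mathbb E[\mathsf z^n]$, so $Z_n^2\le Z_{n-1}Z_{n+1}$. Concavity follows from $E_n=-\lim_{\tau\to\infty}(2\tau)^{-1}\log Z_n$.

Given the traps and survival, the paths are independent and identically distributed. Hence the biased law of $X_0$ is a mixture of measures $\varrho^{\otimes N}$. This law tends to $\Psi^2$ as $\tau\to\infty$. The mixing measures have a convergent subsequence, because the space of probability measures on $\T$ is compact.
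\end{proof}

\subsection{Regularity of the control potential}

\begin{lemma}\label{lem:holder}
For all $x,y\in\T$ and $X'\in\T^{N-1}$, one has
$|\log\Psi(x,X')-\log\Psi(y,X')|\le\sqrt{\lambda\,d(x,y)}$.
\end{lemma}

\begin{proof}
Write $H_N=H'+\lambda W(x_1;X')$, where $H'=-\partial_1^2+H_{N-1}$. Since $0\le W\le1$, the Feynman--Kac formula gives
\begin{equation}\label{eq:G}
\Psi\le G_t\le\ee^{\lambda t}\Psi,\qquad G_t=\ee^{-t(H'-E_N)}\Psi .
\end{equation}
As a function of $x_1$, $G_t$ is the convolution of a positive function with the heat kernel
\[
p_t(x)=(4\pi t)^{-1/2}\ee^{-x^2/4t}\sum_{n\in\mathbb Z}\ee^{-n^2/4t}\cosh(nx/2t).
\]
This kernel is even and decreases on $[0,\frac12]$, where the formula shows that $(\log p_t)'\ge-x/2t$. Hence $|\partial_1\log G_t|\le1/(4t)$. The difference in the lemma is therefore at most $\lambda t+d(x,y)/(4t)$, and we minimise over $t$.
\end{proof}

\section{Overview of main results}\label{sec:results}

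We write $c,C$ for positive constants, independent of $N$, whose values may change between occurrences. Inequalities are asserted for sufficiently large $N$. The first result covers every bounded bias $s\ge0$.

\begin{theorem}[Size of the gap]\label{thm:size}
Let $s\ge0$ be bounded, and suppose that $\sqrt\lambda/\log N\to\theta\in[0,\infty]$. Then, in probability,
\begin{equation}
Y\to\begin{cases}0,&\theta\le1,\\ 1-1/\theta,&\theta>1,\end{cases}
\qquad\qquad
\frac{\log(NY)}{\log N}\to\min(\theta,1).
\end{equation}
\end{theorem}

Hence the gap opens at $s\simeq D_0(\log N)^2/\LL^2$. Below this value its size is a power of $N$, with an exponent that varies continuously.

We call the bias \emph{weak} if $\lambda\ge1$ and $\log\lambda/\log N\to0$. This includes every fixed $\lambda\ge1$ and every positive power of $\log N$. To resolve the threshold, define for large $\Lambda$
\begin{equation}\label{eq:nu}
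A=\Big(\frac{2\Phi\Lambda}{\pi}\Big)^{1/3},\qquad m=\sqrt{1-A^{-2}},\qquad
\nu=\frac{4N}{\Phi\Lambda}\exp\big(-m\Lambda+\pi A+2c_0\big),
\end{equation}
where
\begin{equation}\label{eq:c0}
c_0=\int_0^\infty\Big[\frac1{\sqrt{1-\ee^{-u^2}}}-1-\frac1{u(1+u)}\Big]\dd u .
\end{equation}
We will find that $\nu$ is the number of particles per length $1/\Lambda$, at the point where the density is lowest.

\begin{theorem}[Threshold and fluctuations]\label{thm:fluct}
Suppose that the bias is weak and $\lambda\to\infty$.
\begin{enumerate}
\item[(a)] If $\nu\to\infty$, then $\nu\Lambda Y/\log\nu\to1$ in probability.
\item[(b)] If $\nu\to\nu_0\in(0,\infty)$, then the points $\Lambda(x_i-x_*)$, with $x_*$ the density minimum of Theorem~\ref{thm:force}, converge in law to a Poisson process on $\mathbb R$ of intensity $\nu_0\cosh^2v$. Also $\Lambda Y$ converges in law to the largest spacing of this process.
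\item[(c)] If $\nu\to0$, then for every real $y$,
\begin{equation}\label{eq:bessel}
\mathrm{Prob}\Big[\Lambda Y-\frac1m\log\frac8\nu>y\Big]\to2\ee^y\,\mathrm K_1(2\ee^y),
\end{equation}
where $\mathrm K_1$ is the modified Bessel function of the second kind.
\end{enumerate}
\end{theorem}

Since $m\Lambda=\Lambda-\pi A/(4\Phi)+o(1)$, the threshold can be read from (\ref{eq:nu}). Put
\begin{equation}\label{eq:threshold}
\Lambda_N=\log N+\pi\Big(1+\frac1{4\Phi}\Big)\Big(\frac{2\Phi}\pi\log N\Big)^{1/3}-\log\log N+\log\frac4\Phi+2c_0 .
\end{equation}
If $\Lambda-\Lambda_N\to b\in[-\infty,\infty]$ then $\nu\to\ee^{-b}$. The three cases therefore lie below, within and above a window of width $O(1)$ around $\sqrt\lambda=\Lambda_N$.

Turning to the control forces, we write the density as $\overline\rho\varphi^2$ with $\int\varphi^2=1$. The stationary MFT action of~\cite{DJ}, per particle and per unit time, becomes
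\begin{equation}
\EE(\varphi)=\int_\T\big[\varphi'^2+\lambda\kappa(\varphi^2)\big]\dd x,\qquad
\kappa(\rho)=\frac{1-\ee^{-\Phi\rho}}{\Phi},\qquad
e_\lambda=\min_{\|\varphi\|_2=1}\EE(\varphi).
\end{equation}
Divide $\T$ into $M=\lceil N^{1/10}\rceil$ equal cells. On a cell that contains $n$ particles of $X$, set $\hat\rho_X=nM/N$ and $w_X=\ee^{-\Phi\hat\rho_X}$. Let $\varphi_X$ be the normalised positive ground state of the one-body operator $-\partial^2+\lambda w_X$.

\begin{theorem}[Free energy and control forces]\label{thm:force}
Suppose that the bias is weak. Then $E_N/N=e_\lambda+O(N^{-c})$. With probability $1-O(N^{-c})$ one has $\EE(\varphi_X)\le e_\lambda+N^{-c}$, $\|\hat\rho_X-\varphi_X^2\|_1\le N^{-c}$, and
\begin{equation}\label{eq:force}
\max_{1\le i\le N}\Big|-\partial_i\Vopt(X)-\frac{2\varphi_X'(x_i)}{\varphi_X(x_i)}\Big|\le N^{-c}.
\end{equation}
Suppose also that $\lambda\to\infty$. Let $x_*$ be a minimum point of $\varphi_X$, and take $x_i-x_*\in[-\frac12,\frac12)$. On the same event,
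\begin{equation}\label{eq:tanh}
-\partial_i\Vopt(X)=2\Lambda\big[\tanh\Lambda(x_i-x_*)+o(1)\big]
\end{equation}
uniformly over the particles in the dilute region $\{\Phi\lambda\varphi_X^2\le1\}$. In case (c) of Theorem~\ref{thm:fluct}, with probability tending to one, the two particles that bound the largest gap are pushed away from it by forces $(2+o(1))\Lambda$.
\end{theorem}

At the hydrodynamic level, a force $(\log\varphi^2)'$ is the familiar condition for a profile to carry no current~\cite{MFT}. Equation~(\ref{eq:force}) says that this is also the true microscopic force, simultaneously for all particles, including those in regions that are almost empty.

\section{Diffusion governed (MFT) regime}\label{sec:mft}

The bias is weak throughout this section. We set
\begin{equation}
\delta=1/M,\qquad \eta=N^{-1/60},\qquad T=\lambda(\log N)^3=N^{o(1)} .
\end{equation}
The argument rests on a separation of time scales. During a time $T$ the density hardly changes, while any one of the independent particles explores the whole ring.

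An event has \emph{overwhelming probability} if it fails with probability at most $\exp(-N^c)$. Such a bound survives multiplication by $\exp(N^{o(1)})$. We write $\|g\|_*=\sup_I|\int_Ig|$, where $I$ runs over all arcs, including $\T$.

For $w:\T\to[0,1]$, let $\HH_w=-\partial^2+\lambda w$ have normalised positive ground state $\varphi_w$, lowest eigenvalue $\mu_w\in[0,\lambda]$ and spectral gap $\gamma_w$. The periodic function $q=\varphi_w'/\varphi_w$ obeys $q'\le\lambda-q^2$, so it cannot have an extremum with $|q|>\Lambda$. Therefore
\begin{equation}\label{eq:riccati}
|\varphi_w'|\le\Lambda\varphi_w,\qquad \ee^{-\Lambda/2}\le\varphi_w\le\ee^{\Lambda/2}.
\end{equation}

\subsection{Local equilibrium and slow evolution of the density}

\begin{lemma}\label{lem:slow}
For each $t\in[0,T]$, one has $\|W(\cdot;X_t)-w_{X_0}\|_*\le\eta/4$ with overwhelming probability. The bound on the failure probability is uniform in $t$.
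\end{lemma}

\begin{proof}
First take $t=0$, and condition on the cell of each particle. Compare with the reference law in which the particles are independent and uniform within their cells. Under that law, a point further than $a/2$ from the cell boundaries is uncovered with probability $(1-aM)^n=w_X+O(aM)$, uniformly in the occupancy $n$. Hence $\int_IW$ has mean $\int_Iw_X+O(aM)$ for every arc $I$. Moving one particle changes $\int_IW$ by at most $a$. By the bounded differences inequality~\cite{McD}, a deviation of $\eta/10$ from the mean has reference probability at most $2\exp(-cN\eta^2)=2\exp(-cN^{29/30})$.

By Lemma~\ref{lem:holder}, the true conditional law has density at most $\exp(2N\sqrt{\lambda\delta})=\exp(N^{19/20+o(1)})$ relative to the reference law. So the deviation is still excluded with overwhelming probability. We take a union bound over the $O(M^2)$ arcs made of whole cells. Any other arc differs from one of these by a length at most $2\delta$. This gives $\|W(\cdot;X)-w_X\|_*\le\eta/8$ with overwhelming probability, and by stationarity the same holds at time $t$.

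It remains to compare $w_{X_t}$ with $w_{X_0}$. For each cell $\CC$, choose a smooth $f$ with $0\le f\le1_\CC$ and $|f'|\le C\delta^{-2}$, which equals $1_\CC$ except within $\delta^2$ of the ends of $\CC$. Put $F=N^{-1}\sum_if(x_i)$. Following Lyons and Zheng~\cite{LZ}, apply It\^o's formula to (\ref{eq:doob}) and to its time reversal, and subtract. The drift terms cancel by reversibility, which leaves
\[
F(X_t)-F(X_0)=\tfrac12(\mathcal M_t-\widetilde{\mathcal M}_t).
\]
Here $\mathcal M$ and $\widetilde{\mathcal M}$ are continuous martingales for the forward and reversed processes, with quadratic variations at most $CT/(N\delta^4)$. Hence $|F(X_t)-F(X_0)|\le\delta^2$, except with probability $4\exp(-cN\delta^8/T)$.

Given all other positions, a particle lies within $\delta^2$ of a cell boundary with probability at most $2\delta\ee^{2\sqrt{\lambda\delta}}\le3\delta$, again by Lemma~\ref{lem:holder}. The number of such particles is dominated by a binomial variable, so with overwhelming probability it is at most $4\delta N$ at both times. Summing over cells gives $\|\hat\rho_{X_t}-\hat\rho_{X_0}\|_1\le9\delta$. Thus $\|w_{X_t}-w_{X_0}\|_1\le9\Phi\delta\le\eta/8$.
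\end{proof}

\subsection{Dynamical free energy}

The concavity of $\kappa$ gives a dual form of the variational problem. For $\rho\ge0$ and $0\le w\le1$, define
\[
\kappa^*(w)=\frac{1-w+w\log w}{\Phi},\qquad \Delta(\rho,w)=w\rho+\kappa^*(w)-\kappa(\rho).
\]
Both $\Delta$ and $\partial_w\Delta$ vanish at $w=\ee^{-\Phi\rho}$. Also $\partial_w^2\Delta\ge1/\Phi$ and $|\partial_\rho\Delta|\le1$. Therefore
\begin{equation}\label{eq:Delta}
\Delta(\rho,w)\ge\frac{(w-\ee^{-\Phi\rho})^2}{2\Phi},\qquad
\Delta(\rho,\ee^{-\Phi\tilde\rho})\le|\rho-\tilde\rho| .
\end{equation}
Put $\GG(w)=\mu_w+\lambda\int\kappa^*(w)$. For any normalised $f\in H^1(\T)$, the definitions give
\begin{equation}\label{eq:dual}
\GG(w)+\big(f,(\HH_w-\mu_w)f\big)=\EE(f)+\lambda\int\Delta(f^2,w).
\end{equation}
Taking $f=\varphi_w$ shows that $\GG(w)\ge e_\lambda$. We call $w$ \emph{near-optimal} if $\GG(w)\le e_\lambda+\eta^{1/2}$. In that case, the same choice of $f$ shows that
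\begin{equation}\label{eq:selfcons}
\EE(\varphi_w)\le e_\lambda+\eta^{1/2},\qquad \|w-\ee^{-\Phi\varphi_w^2}\|_2\le C\eta^{1/4}.
\end{equation}

\begin{lemma}\label{lem:energy}
One has $E_N/N=e_\lambda+O(\lambda\eta)$. With probability $1-O(\lambda\eta^{1/2})$, the potential $w=w_X$ is near-optimal and
\begin{equation}\label{eq:dens}
\|\hat\rho_X-\varphi_w^2\|_1\le C\eta^{1/4}(1+\gamma_w^{-1/2}).
\end{equation}
The same is true of $w=w_{X'}$, where $X'=(x_3,\dots,x_N)$.
\end{lemma}

\begin{proof}
For an upper bound on $E_N$, use the trial function $\prod_i\varphi(x_i)$, where $\varphi$ minimises $\EE$. With $p(x)=\int_{I_x}\varphi^2$, the point $x$ is covered with probability $1-(1-p)^N\le1-\ee^{-Np}+Cp$. Since $\|\varphi'\|_2^2\le e_\lambda\le\lambda$, we have $\|Np-\Phi\varphi^2\|_1\le\Phi a\|(\varphi^2)'\|_1\le2\Phi a\Lambda$. Hence
\begin{equation}\label{eq:upper}
E_N/N\le e_\lambda+C\lambda^{3/2}/N .
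\end{equation}

For the lower bound, let $n=\lfloor N/2\rfloor$, and let $\sigma$ be the conditional density of $x_N$ given $x_1,\dots,x_n$. The Cauchy--Schwarz inequality gives, as in~\cite{HO},
\begin{equation}\label{eq:HO}
\big\langle\|(\sqrt\sigma)'\|_2^2\big\rangle\le\int|\partial_N\Psi|^2\le E_N/N\le\lambda .
\end{equation}
By Lemma~\ref{lem:mix}, $\int_\CC\sigma$ is the conditional mean of $\varrho(\CC)$. It therefore predicts $\varrho(\CC)$ at least as well as the fraction of $x_1,\dots,x_n$ that lie in $\CC$, whose mean square error is at most $1/(4n)$. Likewise, $\int_\CC\hat\rho_X$ predicts $\varrho(\CC)$ with mean square error at most $1/(4N)$. Summing over cells, and using $\|\sigma'\|_1\le2\|(\sqrt\sigma)'\|_2$, we obtain
\begin{equation}\label{eq:sigma}
\big\langle\|\sigma-\hat\rho_X\|_1\big\rangle\le CMN^{-1/2}+2\delta\Lambda\le\eta .
\end{equation}
By (\ref{eq:W}) and Lemma~\ref{lem:slow}, $\langle R\rangle/N=\langle\int\kappa(\hat\rho_X)\rangle+O(\eta)$. Since $\kappa$ is $1$-Lipschitz, (\ref{eq:HO}) and (\ref{eq:sigma}) now give
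\[
e_\lambda\le\langle\EE(\sqrt\sigma)\rangle\le E_N/N+C\lambda\eta .
\]
Together with (\ref{eq:upper}), this proves the first claim.

Now put $f=\sqrt\sigma$ and $w=w_X$ in (\ref{eq:dual}). By (\ref{eq:Delta}) and (\ref{eq:sigma}), the right side has mean at most $e_\lambda+C\lambda\eta$. The three non-negative quantities $\GG(w)-e_\lambda$, $(f,(\HH_w-\mu_w)f)$ and $\|\sigma-\hat\rho_X\|_1$ are therefore at most $\eta^{1/2}$ with probability $1-O(\lambda\eta^{1/2})$. On this event $\|f-\varphi_w\|_2^2\le2\eta^{1/2}/\gamma_w$, which implies (\ref{eq:dens}). The argument also applies to $w_{X'}$, because $\|\hat\rho_X-\hat\rho_{X'}\|_1=2/N$.
\end{proof}

\subsection{Density profile in the inhomogeneous phase}

We need the profile with small \emph{relative} error, at points where it is exponentially small. The next lemma is deterministic, and is proved in Appendix~\ref{app:profile}. It does not require uniqueness of the minimiser of $\EE$.

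\begin{lemma}\label{lem:profile}
Every near-optimal $w$ has $\gamma_w\ge1/\log N$. Suppose also that $\lambda\to\infty$. Let $x_*$ be a minimum point of $\varphi_w$, let $v=\Lambda(x-x_*)\in[-\Lambda/2,\Lambda/2)$, and put $n_0=N/(\Phi\Lambda^3)$. Then, uniformly in $x$ and in near-optimal $w$,
\begin{equation}\label{eq:profile}
\min\Big\{\frac{N\varphi_w(x)^2}{\Lambda},\,n_0\Big\}=(1+o(1))\min\big\{\nu\cosh^2(mv),\,n_0\big\}.
\end{equation}
In the region $\Phi\lambda\varphi_w^2\le1$ one has $\varphi_w'/\varphi_w=\Lambda[\tanh v+o(1)]$, also uniformly.
\end{lemma}

\subsection{Tagged particles}

We now single out $k=1$ or $2$ particles and treat the others as an environment, in the manner of the cavity method~\cite{MPV}. Write $X=(\mathbf x,X')$ with $\mathbf x\in\T^k$.

\begin{lemma}\label{lem:cavity}
There is a constant $c_1>0$, and a set of configurations $X'$ of overwhelming probability, with the following property. For every $w:\T\to[0,1]$ such that
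\begin{equation}\label{eq:adm}
\|w-W(\cdot;X')\|_*\le\eta,\qquad\gamma_w\ge1/\log N,
\end{equation}
there is a number $Z(X',w)$ such that, uniformly in $\mathbf x\in\T^k$,
\begin{equation}\label{eq:cavity}
\Psi(\mathbf x,X')=\big(1+O(N^{-c_1})\big)\,Z(X',w)\prod_{j\le k}\varphi_w(x_j).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: averaging along a free path.} Let $g_t(x)$ be deterministic, with $|g_t|\le1$ and $\|g_t\|_*\le2\eta$. Let $x(t)$ be a free Brownian motion with any starting point. We claim that, with overwhelming probability,
\begin{equation}\label{eq:avg}
\Big|\int_0^Tg_t(x(t))\dd t\Big|\le\eta^{1/3}.
\end{equation}
The superlevel sets of $p_r$ are arcs, so $|p_r*g_t|\le2\eta\max p_r\le2\eta(1+r^{-1/2})$. Given the path up to any time, the rest of the integral thus has conditional mean at most $6\eta T$ in modulus. Reveal the path in $\lceil1/\eta\rceil$ equal time steps. The conditional mean of the whole integral is a martingale with increments at most $13\eta T$. Azuma's inequality~\cite{McD} bounds the probability that (\ref{eq:avg}) fails by $2\exp(-c\eta^{-1/3}/T^2)$, which proves the claim.

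\emph{Step 2: the environment is almost static.} For a path $\mathbf X'=(X'_t)_{t\le T}$ of the untagged particles, define
\begin{equation}\label{eq:J}
J(\mathbf x,\mathbf X')=\mathbb E_{\mathbf x}\Big[\exp\Big(-\lambda\int_0^T[R(\mathbf x_t,X'_t)-R(X'_t)]\dd t\Big)\Psi(\mathbf x_T,X'_T)\Big],
\end{equation}
where $\mathbf x_t$ is a free Brownian motion started at $\mathbf x$. The Feynman--Kac formula reads
\begin{equation}\label{eq:FK}
\Psi(\mathbf x,X')=\int J(\mathbf x,\mathbf X')\dd\mathbb Q(\mathbf X').
\end{equation}
Here $\mathbb Q$ is Wiener measure started at $X'$, weighted by $\exp(E_NT-\lambda\int_0^TR(X'_t)\dd t)$. It does not depend on $\mathbf x$. Put $b=2\lambda T+2\Lambda=N^{o(1)}$. By Lemma~\ref{lem:holder}, the quantity averaged in (\ref{eq:J}) lies between $\ee^{-b}$ and $1$ times $\max\Psi(\cdot,X'_T)$.

Call $t$ a bad time if $\|W(\cdot;X'_t)-W(\cdot;X'_0)\|_*>\eta$. Call $\mathbf X'$ bad if its bad times have measure greater than $\eta$, and good otherwise. By Lemma~\ref{lem:slow}, Fubini's theorem and Markov's inequality, the path is good with overwhelming probability under the stationary process (\ref{eq:doob}).

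Let $q(\mathbf x,X')$ be the probability of a bad path when (\ref{eq:doob}) starts at $(\mathbf x,X')$. This is the fraction of the integral (\ref{eq:FK}) that comes from bad paths. The bounds on $J$ imply $\sup_{\mathbf x}q\le\ee^{2b}\inf_{\mathbf x}q$, so $\langle\sup_{\mathbf x}q\rangle\le\exp(-N^c)$. With a smaller $c$, the set of $X'$ for which $\sup_{\mathbf x}q\le\exp(-N^c)$ therefore has overwhelming probability. This is the set in the lemma.

\emph{Step 3: relaxation of the tagged particles.} Fix such an $X'$, a potential $w$ obeying (\ref{eq:adm}), and a good path. The difference $R(\mathbf x,X'_t)-R(X'_t)$ equals $\sum_jW(x_j;X'_t)$, up to an error at most $1\{d(x_1,x_2)<a\}$ when $k=2$. Apply Step~1 to each tagged particle, with $g_t=W(\cdot;X'_t)-w$ at good times and $g_t=0$ at bad times. Apply it also to the indicator, after conditioning on the path of $x_2$. With overwhelming probability, the time integral in (\ref{eq:J}) is then within $O(\eta^{1/3})$ of $\sum_j\int_0^Tw(x_j(t))\dd t$. The exceptional paths have relative weight at most $\exp(b-N^c)$, with either exponent. Hence
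\[
J(\mathbf x,\mathbf X')=\big(1+O(\lambda\eta^{1/3})\big)\big[(\ee^{-T\HH_w})^{\otimes k}\Psi(\cdot,X'_T)\big](\mathbf x).
\]
The spectral expansion and the Cauchy--Schwarz inequality give
\[
\big|\ee^{-T(\HH_w-\mu_w)}(x,y)-\varphi_w(x)\varphi_w(y)\big|
\le\ee^{-\gamma_w(T-1)}\max_z\ee^{-(\HH_w-\mu_w)}(z,z)\le2\ee^{\lambda-\gamma_w(T-1)} .
\]
By (\ref{eq:riccati}) and the choice of $T$, this is at most $N^{-1}\varphi_w(x)\varphi_w(y)$. For every good path, $J$ is therefore proportional to $\prod_j\varphi_w(x_j)$, with relative error $O(\lambda\eta^{1/3})$. Integrating over good paths in (\ref{eq:FK}) gives $(1-q)\Psi$, which proves (\ref{eq:cavity}).
\end{proof}

\subsection{Optimal control forces}

We can now prove Theorem~\ref{thm:force}. The statements about $E_N$, $\EE(\varphi_X)$ and $\hat\rho_X$ follow from (\ref{eq:selfcons}) and Lemmas~\ref{lem:energy} and~\ref{lem:profile}.

Let $X^{(i)}$ be $X$ without particle $i$. With probability $1-O(N^{-c})$, all $N$ configurations $X^{(i)}$ belong to the set of Lemma~\ref{lem:cavity} with $k=1$, and the single potential $w_X$ satisfies (\ref{eq:adm}) for each of them. Holding $w_X$ fixed, we conclude that each function $\Psi(\cdot,X^{(i)})/\varphi_X$ is constant up to a factor $1+O(N^{-c_1})$. Appendix~\ref{app:deriv} shows that the logarithmic derivatives then agree up to $N^{-c}$. This is (\ref{eq:force}), and (\ref{eq:tanh}) follows from Lemma~\ref{lem:profile}. The statement about the two particles that bound the gap is proved in Sec.~\ref{sec:above}.

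\section{The opening of a macroscopic gap}\label{sec:gap}

\subsection{Reduction to independent particles}

Assume that the bias is weak and $\lambda\to\infty$. We first identify the random measure $\varrho$ of Lemma~\ref{lem:mix}. Gap statistics can then be computed at fixed $\varrho$, as for other conditionally independent gases~\cite{Biroli}.

Divide $\T$ into $\lceil N^{c_1/4}\rceil$ equal \emph{bins}, and let $X'=(x_3,\dots,x_N)$. By Lemmas~\ref{lem:slow}--\ref{lem:cavity}, with probability $1-o(1)$ the configuration $X'$ is such that (\ref{eq:cavity}) holds with $k=2$ and $w=w_{X'}$. For any bin $\BB$ and $j=1,2$ we then have
\[
\big\langle\varrho(\BB)^j\,\big|\,X'\big\rangle=\mathrm{Prob}[x_1,\dots,x_j\in\BB\,|\,X']
=\big(1+O(N^{-c_1})\big)\Big(\int_\BB\varphi_{X'}^2\Big)^j .
\]
Apply Chebyshev's inequality and a union bound over bins. Also, $w_X$ satisfies (\ref{eq:adm}) with probability $1-o(1)$, in which case (\ref{eq:cavity}) forces $\varphi_X/\varphi_{X'}=1+O(N^{-c_1})$. Hence, with probability $1-o(1)$,
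\begin{equation}
\varrho(\BB)=\big(1+O(N^{-c_1/4})\big)\int_\BB\varphi_X^2\qquad\text{for every bin }\BB .
\end{equation}

Let $z$ be the midpoint of the first bin of least $\varrho$-mass. This point depends only on $\varrho$. The bins have length $o(1/\Lambda)$ and $n_0/\nu=\ee^{(1+o(1))\Lambda}$, so (\ref{eq:profile}) implies $\Lambda\,d(z,x_*)=o(1)$. We may therefore use $v=\Lambda(x-z)$ as the coordinate. With probability $1-o(1)$, the measure $\varrho$ satisfies
\begin{align}
N\varrho(\BB)&=(1+o(1))\int_\BB\nu\cosh^2(mv)\dd v&&\text{if }\nu\cosh^2(mv)\le n_0/2\text{ on }\BB,\label{eq:bin1}\\
N\varrho(\BB)&\ge(1-o(1))\int_\BB\min\{\nu\cosh^2(mv),n_0\}\dd v&&\text{for every }\BB,\label{eq:bin2}
\end{align}
with deterministic error bounds. The integrand in (\ref{eq:bin2}) is at least $\nu(1+v^2/2)$. Except where indicated, we now condition on such a $\varrho$ and measure lengths in the coordinate $v$.

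\subsection{Below the threshold}

We prove Theorem~\ref{thm:fluct}(a). Let $\nu\to\infty$, put $y_0=(\log\nu)/\nu$, and fix a small $\varepsilon>0$.

For the lower bound, fill $[-\varepsilon,\varepsilon]$ with consecutive intervals $I$ of length $(1-3\varepsilon)y_0$. By (\ref{eq:bin1}) and $\cosh^2\varepsilon<1+\varepsilon$, the average of $N\varrho(I)$ over these intervals is at most $(1-2\varepsilon)\log\nu$. So at least a fraction $\varepsilon$ of them have $N\varrho(I)\le(1-\varepsilon)\log\nu$. The expected number of empty intervals is then at least $c\varepsilon^2\nu^\varepsilon/\log\nu$, which diverges. The events that disjoint intervals are empty are negatively correlated, since $1-p-q\le(1-p)(1-q)$. By Chebyshev's inequality, some interval is empty with probability tending to one.

The upper bound needs more care, because $y_0$ may be shorter than a bin. Take a deterministic family of arcs $I$ of length $(1+2\varepsilon)y_0$, with left ends equally spaced around the ring at a distance between $\varepsilon y_0/2$ and $\varepsilon y_0$. Any gap longer than $(1+3\varepsilon)y_0$ contains one of them. For the moment, condition only on the bins $\BB_i$ that contain the particles, and not on $\varrho$. Applying Lemma~\ref{lem:holder} to one particle at a time shows that $I$ is empty with conditional probability at most
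\[
\pi_I=\prod_i\big[1-(1-o(1))|I\cap\BB_i|/|\BB_i|\big].
\]
Hence some arc is empty with probability at most $\langle\min(1,\sum_I\pi_I)\rangle$.

To bound this average we condition on $\varrho$ again. Let $\bar\varrho$ be $\varrho$ spread uniformly over each bin, and let $v_I$ be the left end of $I$. By (\ref{eq:bin2}),
\[
\langle\pi_I\,|\,\varrho\rangle\le\exp[-(1-o(1))N\bar\varrho(I)]\le\nu^{-1-\varepsilon}\ee^{-v_I^2/2}.
\]
The sum over $I$ is at most $C\nu^{-\varepsilon}/\varepsilon\to0$. Thus $\Lambda Y/y_0\to1$ in probability.

\subsection{The critical window}

For Theorem~\ref{thm:fluct}(b), let $\nu\to\nu_0$. By (\ref{eq:bin1}) and $m\to1$, the measure $N\varrho$ converges on bounded intervals to $\nu_0\cosh^2v\dd v$. The particles are independent, so they converge to the stated Poisson process. Tile the region $|v|\ge\beta$ by intervals of length between $\varepsilon$ and $2\varepsilon$. By (\ref{eq:bin2}), one of these is empty with probability at most $\sum_I\exp[-c\varepsilon\nu_0(1+v_I^2)]$. For each $\varepsilon>0$, this tends to zero as $\beta\to\infty$, uniformly in large $N$. Distant particles therefore do not affect the largest spacing, which also converges in law.

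\subsection{Above the threshold}\label{sec:above}

For Theorem~\ref{thm:fluct}(c), let $\nu\to0$ and put $v_0=(2m)^{-1}\log(8/\nu)$. For fixed $y$, the function $\nu\cosh^2(mv)$ is bounded on $|v|\le v_0+y$, while $n_0=N^{1-o(1)}$. So (\ref{eq:bin1}) applies there, and
\[
N\varrho([0,v_0+y])=(1+o(1))\,\nu\Big[\frac{\sinh2m(v_0+y)}{4m}+\frac{v_0+y}2\Big]\to\ee^{2y}.
\]
The same holds to the left of the origin. The probability that $[-v_0-y_1,v_0+y_2]$ is empty therefore tends to $\exp(-\ee^{2y_1}-\ee^{2y_2})$. It follows that the length of the gap containing $z$, minus $2v_0$, converges in law to $\frac12\log(\mathsf e_1\mathsf e_2)$, where $\mathsf e_1,\mathsf e_2$ are independent exponential variables of mean one. This limit exceeds $y$ with probability
\[
\int_0^\infty\exp(-t-\ee^{2y}/t)\dd t=2\ee^y\,\mathrm K_1(2\ee^y).
\]

To see that this gap is the largest, tile $|v|\ge v_0+\beta$ by at most $\Lambda$ intervals of length between $1$ and $2$. By (\ref{eq:bin2}), the $j$th interval on either side has $N\varrho(I)\ge c\min(\ee^{\beta+j},n_0)$. Hence, with a probability that tends to one as $N\to\infty$ and then $\beta\to\infty$, all these intervals are occupied and $|v|\le v_0-\beta$ is empty. Every other gap then has length at most $2\beta+4$, whereas $v_0\to\infty$. This proves (\ref{eq:bessel}).

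The particles that bound the gap are at $v=\pm v_0+O(1)$. By (\ref{eq:profile}) they lie in the dilute region, so (\ref{eq:tanh}) gives forces $\pm(2+o(1))\Lambda$. This completes the proofs of Theorems~\ref{thm:fluct} and~\ref{thm:force}.

\subsection{Size of the gap for general bias}

To prove Theorem~\ref{thm:size} we may pass to subsequences, so three cases suffice.

If $\lambda$ is bounded, Lemma~\ref{lem:holder} shows that the density of each particle, given the others, is bounded below by a constant. A union bound then gives $1\le NY\le C\log N$ with probability tending to one, as required for $\theta=0$.

If the bias is weak and $\lambda\to\infty$, we may assume that $\nu$ converges in $[0,\infty]$. By (\ref{eq:nu}), $\log\nu=\log N-(1+o(1))\Lambda$. In case (a) of Theorem~\ref{thm:fluct} we have $\theta\le1$, $Y\to0$ and $NY=N^{1+o(1)}/\nu=N^{\theta+o(1)}$. In case (b) we have $\theta=1$, and $Y$ is of order $1/\log N$. In case (c) we have $\theta\ge1$ and $Y=(1+o(1))\Lambda^{-1}\log(1/\nu)$, which exceeds $1/\Lambda$ and tends to $1-1/\theta$.

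In the remaining case, $N^c\le\lambda\le CN^2$ and $\theta=\infty$. Appendix~\ref{app:strong} shows that $Y\to1$, which completes the proof.

\subsection{Comparison with the interfacial model}

The interfacial model of~\cite{DJ} is formulated at fixed $h=\lambda/N$. It predicts that $Y=0$ up to $h_{\rm c}=\Phi/(1-\ee^{-\Phi}-\Phi\ee^{-\Phi})$, and that $0<Y<1$ beyond this value. Theorem~\ref{thm:size} shows that $Y\to1$ for every fixed $h>0$. The whole growth of the gap takes place at $h$ of order $(\log N)^2/N$.

The difference can be traced to the assumption of a uniform dense region. In the original units, holding such a region together requires forces $\overline\rho/(1-Y)$ on its two end particles, which cost an amount of order unity in $-\psi$. It is much cheaper to let the density decay gradually: at fixed $h$, the bound (\ref{eq:trial}) below gives $-\psi=O(N^{-1/3})$. For $1<\theta<\infty$, the true force on an end particle is $(2+o(1))\sqrt{s/D_0}$, of order $(\log N)/N$. The same force acts on the other particles in the dilute region.

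Equation~(\ref{eq:threshold}) is an expansion for large $\log N$. For $N\approx100$ its correction terms are comparable with the leading one, so it is not a quantitative prediction for the system sizes simulated in~\cite{DJ}.

\section{Conclusions}\label{sec:conc}

The macroscopic gap of the BHPM opens when the exponential tails of the MFT density profile no longer contain enough particles to reach around the ring. This happens at $\sqrt\lambda=\Lambda_N+O(1)$, with $\Lambda_N$ given by (\ref{eq:threshold}). Beyond this point the two edges of the gap have independent Gumbel fluctuations, measured from the density minimum. The MFT formula for the dynamical free energy stays accurate throughout.

For weak bias, the optimal control force can be computed from a histogram of the current configuration, by solving a one-body eigenproblem with no fitted parameters. This makes it a candidate guiding force for path sampling, although we have not tested its numerical performance.

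Our results concern Brownian dynamics with $\tobs\to\infty$ and $s\ge0$. Theorem~\ref{thm:size} holds for all bounded $s$, but we have proved the fluctuation laws and the formula for the force only for $\lambda\le N^{o(1)}$. It remains open how far they extend, and what replaces them at fixed $s>0$.

\appendix

\section{Near-optimal density profiles}\label{app:profile}

We prove Lemma~\ref{lem:profile}. Write $\varphi=\varphi_w$. The spectral gap $\gamma_w$ is the infimum of $\int f'^2\varphi^2/\mathrm{Var}_{\varphi^2}(f)$ over non-constant $f$. If $\lambda$ is bounded, (\ref{eq:riccati}) shows that $\gamma_w$ is bounded below. Passing to subsequences, it remains to treat $\Lambda\to\infty$. We use the mechanical first integral, as in~\cite{BD,LGW}.

\subsection{Rescaling and first integral}

Let $x_0$ be a maximum point of $\varphi$, and put $u(\xi)=\sqrt\Phi\,\varphi(x_0+\xi/\Lambda)$ on a circle of length $\Lambda$. With $\omega^2=\mu_w/\lambda$,
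\begin{equation}\label{eq:ode}
u''=(\ee^{-u^2}-\omega^2+\zeta)u,\qquad\int u^2=\Phi\Lambda=\tfrac\pi2A^3,
\end{equation}
where $\zeta=w-\ee^{-u^2}$. Call a quantity \emph{negligible} if it is $O(\Lambda^{-p})$ for every $p$. Since $\Lambda=N^{o(1)}$, (\ref{eq:selfcons}) shows that $\|\zeta\|_1$ is negligible. By (\ref{eq:riccati}) we have $|u'|\le u$, and hence $\max u^2\le C\Lambda$.

The action is $\EE(\varphi)=(\Lambda/\Phi)F(u)$, where $F(u)=\int(u'^2+1-\ee^{-u^2})$. The trial profile $A\cos(\xi/A)$ on $|\xi|\le\pi A/2$, extended by zero, has the correct mass and has $F\le3\pi A/2$. Therefore
\begin{equation}\label{eq:F}
F(u)\le\tfrac32\pi A+1 .
\end{equation}
Multiplying (\ref{eq:ode}) by $u$ and using $u^2\ee^{-u^2}\le1-\ee^{-u^2}$ gives $\omega^2\int u^2\le F+1$. Thus $\omega\le C/A$. As $\Lambda$ is of order $A^3$, (\ref{eq:F}) also implies that $\min u\le C/A$, and that the set $\{u>\frac12\}$ has measure $O(A)$. This set is not empty, since otherwise $F\ge\frac12\int u^2$.

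Define
\[
\Pi(u)=1-\ee^{-u^2}-\omega^2u^2,\qquad \mathcal I=u'^2-\Pi(u).
\]
Then $\mathcal I'=2\zeta uu'$, so $\mathcal I$ is constant up to a negligible error. Evaluating it at the minimum of $u$ gives $\mathcal I=O(A^{-2})$.

\subsection{There is only one peak}

At a critical point with $u>\frac12$, the relation $\Pi(u)=O(A^{-2})$ gives $\omega^2u^2\ge\frac15$. Hence $u\ge cA$ there, and the same relation gives $\omega u=1+o(1)$. Every component of $\{u>\frac12\}$ thus reaches a height $(1+o(1))/\omega$. Its contribution to $\int u'^2$ is at least
\[
2\int_{1/2}^{(1-o(1))/\omega}\sqrt{(\Pi(y)-CA^{-2})_+}\dd y=(1-o(1))\frac\pi{2\omega}.
\]
Now $F=\omega^2\int u^2+\int[u'^2+\Pi(u)]$. We have $\Pi(u)\ge0$ where $u\le\frac12$, and $\Pi(u)=u'^2+O(A^{-2})$ elsewhere. If there were two or more components, then
\[
F\ge\tfrac\pi2\omega^2A^3+(2-o(1))\frac\pi\omega\ge(2^{2/3}-o(1))\tfrac32\pi A,
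\]
where we minimised over $\omega$. This contradicts (\ref{eq:F}), so $\{u>\frac12\}$ is a single arc.

The complementary arc has length at least $\Lambda/2$, and $u''\ge u/4-|\zeta|$ on it. The Dirichlet Green function of $-\partial^2+\frac14$ is at most $1$. By the maximum principle, $u\le\ee^{-\Lambda/8}+\|\zeta\|_1$ at the midpoint of this arc. Hence $\min u$ is negligible, and so is $\mathcal I$.

\subsection{Core, flanks and tail}

Where $1/\Lambda\le u\le\log\Lambda$, we now have
\begin{equation}\label{eq:flank}
u'^2=(1-\ee^{-u^2})\big[1+O(A^{-2}\log^2\Lambda)\big]>0 .
\end{equation}
The level $\frac12$ is crossed exactly twice. The circle therefore consists of a core where $u\ge\log\Lambda$, two monotone flanks, and a tail where $u\le1/\Lambda$. By (\ref{eq:flank}) and (\ref{eq:c0}), each flank has length
\[
\int_{1/\Lambda}^{\log\Lambda}\frac{\mathrm du}{\sqrt{1-\ee^{-u^2}}}+o(1)=2\log\Lambda+c_0+o(1).
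\]

In the core, $u''+\omega^2u$ is negligible in $L^1$. Also $u'(0)=0$ and $\Pi(u(0))$ is negligible. By variation of constants, $u=\omega^{-1}\cos\omega\xi$ in the core, up to a negligible error. The core thus has length $\pi/\omega-2\log\Lambda+o(1)$. The mass constraint in (\ref{eq:ode}) becomes $\omega^{-3}=A^3+O(\log^3\Lambda)$, from which
\[
1/\omega=A+o(1),\qquad\Lambda\,|\omega^2-A^{-2}|=o(1).
\]
Subtracting the core and flanks, we find that the tail has length
\begin{equation}\label{eq:ell}
\ell=\Lambda-\pi A-2\log\Lambda-2c_0+o(1).
\end{equation}

In the tail, $u''=(m^2+\zeta_1)u$ with $\|\zeta_1\|_1=o(1)$. Measure $v$ from the minimum point, where $u=u_*$ and $u'=0$. Then
\begin{equation}\label{eq:volterra}
u(v)=u_*\cosh mv+\frac1m\int_0^v\sinh m(v-y)\,\zeta_1(y)u(y)\dd y .
\end{equation}
For $y$ between $0$ and $v$ one has $\cosh m(v-y)\cosh my\le\cosh mv$. Gr\"onwall's inequality therefore gives $u=(1+o(1))u_*\cosh mv$, uniformly in the tail. Differentiating (\ref{eq:volterra}) gives $u'/u=m\tanh mv+o(1)=\tanh v+o(1)$, which is the last claim of the lemma.

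At both ends of the tail $u=1/\Lambda$, so these ends are at $v=\pm\ell/2+o(1)$. Using (\ref{eq:ell}) and $(1-m)A\to0$,
\[
u_*^2=(4+o(1))\Lambda^{-2}\ee^{-m\ell}=(4+o(1))\exp(-m\Lambda+\pi A+2c_0).
\]
Since $N\varphi^2/\Lambda=Nu^2/(\Phi\Lambda)$, this proves (\ref{eq:profile}) in the tail. Outside the tail, both minima in (\ref{eq:profile}) equal $(1+o(1))n_0$.

Finally, consider either arc from $x_0$ to $x_*$. The formulae above show that $\varphi(x)\le2\varphi(y)$ whenever $y$ lies between $x_0$ and $x$ on this arc. Hence $[f(x)-f(x_0)]^2\varphi(x)^2\le4\int f'^2\varphi^2$ for any smooth $f$. Integrating over $x$ gives $\gamma_w\ge\frac14$, which completes the proof.

\section{From the control potential to the force}\label{app:deriv}

Let $\lambda\ge1$, fix $X'\in\T^{N-1}$ and put $f=\Psi(\cdot,X')$. We first show that
\begin{equation}\label{eq:C1}
|f'(x+y)-f'(x)|\le C\lambda^{3/2}|y|^{1/2}f(x)\qquad\text{for }|y|\le1/\lambda .
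\end{equation}
With $\tau=\lambda^{-2}$ and the notation of (\ref{eq:G}), Duhamel's formula is
\[
\Psi=G_\tau-\lambda\int_0^\tau\ee^{-t(H'-E_N)}(W\Psi)\dd t .
\]
At fixed $X'$, the integrand has the form $p_t*g$ with $g\ge0$, and $p_t*g\le\ee f$ by (\ref{eq:G}). The same is true of $G_\tau$, with $t=\tau$. For $t\le\tau$, Lemma~\ref{lem:holder} gives $p_t*f\le Cf$, and hence $p_{2t}*g\le Cf$. The heat kernel obeys
\[
|p_t'(x+y)-p_t'(x)|\le C|y|^{1/2}t^{-3/4}[p_{2t}(x)+p_{2t}(x+y)],
\]
as one checks for the Gaussian, separately for $|y|\le\sqrt t$ and $|y|>\sqrt t$, before periodising. Also $f(x+y)\le\ee f(x)$. The left side of (\ref{eq:C1}) is thus at most $C|y|^{1/2}(\tau^{-3/4}+\lambda\tau^{1/4})f(x)$, which proves it.

The function $\varphi=\varphi_w$ also obeys (\ref{eq:C1}), by (\ref{eq:riccati}) and $|\varphi''|\le\lambda\varphi$. Suppose that $f/\varphi$ is constant up to a factor $1+O(\varepsilon)$. Then $f(x+y)/f(x)-\varphi(x+y)/\varphi(x)=O(\varepsilon)$ for $0<y\le1/\lambda$. Expanding both ratios with (\ref{eq:C1}) gives
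\[
|f'/f-\varphi'/\varphi|\le C(\varepsilon/y+\lambda^{3/2}y^{1/2}).
\]
For weak bias, the choices $\varepsilon=N^{-c_1}$ and $y=\varepsilon^{2/3}$ make this at most $N^{-c}$.

\section{Stronger bias}\label{app:strong}

We show that $Y\to1$ in probability when $N^c\le\lambda\le CN^2$. The argument combines a binding inequality with the standard IMS localisation formula~\cite{CFKS}.

\subsection{Binding inequality}

Place all particles in the lowest Dirichlet mode of an arc of length $\lambda^{-1/3}$. Then $|\UU|\le\lambda^{-1/3}+a$, so for some constant $C_1$,
\begin{equation}\label{eq:trial}
E_N\le C_1N\lambda^{2/3}.
\end{equation}

Next, let $f$ be the normalised ground state of $-\partial^2+\lambda W(\cdot;X')$, with eigenvalue $\mu$. We have $\max f^2\le1+\|f'\|_2\le1+\sqrt\mu$. By (\ref{eq:W}), it follows that $\mu\ge\lambda[1-|\UU(X')|(1+\sqrt\mu)]$. Fix $\beta$ with $\beta^2/32=C_1+1$, and put $b=\lambda^{-1/3}/\beta$. If $|\UU(X')|\le b$, then either $\mu\ge\lambda/2$ or $\sqrt\mu\ge1/(4b)$. In both cases $\mu\ge\beta^2\lambda^{2/3}/16$.

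Apply this to each term of $H_n=\sum_j[-\partial_j^2+\lambda W(x_j;x_1,\dots,x_{j-1})]$, noting that $\UU$ grows as particles are added. This gives the first of the two bounds
\[
H_n\ge\frac{n\beta^2\lambda^{2/3}}{16}\,1\{|\UU|\le b\},\qquad
H_n\ge\frac{N\lambda^{2/3}}{\beta\Phi}\,1\{|\UU|>b\},
\]
and the second follows from $H_n\ge\lambda R$. Averaging them gives $E_{n_1}\ge(C_1+1)n_1\lambda^{2/3}$ for $n_1=\lfloor cN\rfloor$, with $c$ small enough.

By Lemma~\ref{lem:mix}, the sequence $E_n-nE_N/N$ is concave. It vanishes at $n=0$ and $n=N$, and it is at least $n_1\lambda^{2/3}$ at $n=n_1$. It is therefore at least $c\lambda^{2/3}n(N-n)/N$ for every $n$. Hence
\begin{equation}\label{eq:bind}
E_n+E_{N-n}-E_N\ge c\lambda^{2/3}\,n(N-n)/N,\qquad0\le n\le N .
\end{equation}

\subsection{Localisation}

Fix $z\in\T$, and let $n_t$ be the number of particles with $d(x_i,z)>t$. Put $l=\lambda^{-1/2}+a\le C\lambda^{-1/2}$. Choose $\chi_{\rm in}^2+\chi_{\rm out}^2=1$, with derivatives at most $C\Lambda$, such that $\chi_{\rm in}=1$ for $d(x,z)\le t+l$ and $\chi_{\rm in}=0$ for $d(x,z)\ge t+2l$. For $S\subset\{1,\dots,N\}$, put $\chi_S=\prod_{i\in S}\chi_{\rm out}(x_i)\prod_{i\notin S}\chi_{\rm in}(x_i)$. Since $\sum_S\chi_S^2=1$, the IMS formula gives
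\[
H_N=\sum_S\chi_SH_N\chi_S-\sum_S|\nabla\chi_S|^2,\qquad\sum_S|\nabla\chi_S|^2\le C\lambda(n_t-n_{t+2l}).
\]
On the support of $\chi_S$, any particle outside $S$ whose interval meets $\UU(X_S)$ has $t<d(x_i,z)\le t+2l$. So $R(X)\ge R(X_S)+R(X_{S^c})-(n_t-n_{t+2l})$ there. Also $|S|\ge n_{t+2l}$ and $N-|S|\ge N-n_t$. Using (\ref{eq:bind}), we obtain the operator inequality
\begin{equation}\label{eq:ims}
H_N-E_N\ge\frac{c\lambda^{2/3}}N\,n_{t+2l}(N-n_t)-C\lambda(n_t-n_{t+2l}).
\end{equation}

Fix a small $r>0$, and take the expectation of (\ref{eq:ims}) in $\Psi$ with $t=r$. Translation invariance gives $\langle n_r-n_{r+2l}\rangle=4lN$, so $\langle n_{r+2l}(N-n_r)\rangle\le CN^2\lambda^{-1/6}$. Integrating over $z$ shows that the mean fraction of pairs with $d(x_i,x_j)>3r$ is at most $C\lambda^{-1/6}/r$. Fix a finite $r$-net in $\T$. With probability tending to one, some point of the net then has at least $3N/4$ particles within distance $4r$.

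It remains to exclude stray particles. For a point $z$ of the net, take a smooth $g_1:\T\to[0,1]$ that equals $1$ within $4r$ of $z$ and vanishes beyond $5r$. Take a smooth $g_2:[0,1]\to[0,1]$ that vanishes below $\frac12$ and equals $1$ above $\frac34$. The function $f=g_2(N^{-1}\sum_ig_1(x_i))$ has $|\nabla f|^2\le C_r/N$, and on its support $N-n_t\ge N/2$ for $t\ge5r$. Put $Q(t)=\langle f^2n_t\rangle$. The identity $(f\Psi,(H_N-E_N)f\Psi)=\langle|\nabla f|^2\rangle$ and (\ref{eq:ims}) give
\[
c\lambda^{2/3}Q(t+2l)\le C\lambda\,[Q(t)-Q(t+2l)]+C_r/N,\qquad5r\le t\le6r .
\]
Thus $\widetilde Q=Q-C_r/(cN\lambda^{2/3})$ obeys $\widetilde Q(t+2l)\le\widetilde Q(t)/(1+c\lambda^{-1/3}/C)$. Starting from $Q(5r)\le N$ and iterating $\lfloor r/2l\rfloor$ times, we find
\[
Q(6r)\le N\exp(-cr\lambda^{1/6})+o(1)\to0 .
\]
Summing over the net shows that, with probability tending to one, all particles lie within $6r$ of one point. Then $Y\ge1-12r$. Since $r$ is arbitrary, $Y\to1$.

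\end{document}
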